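\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\numberwithin{equation}{section}

\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OO}{{\mathcal{O}}}
\newcommand{\bM}{{\bar{M}}}
\newcommand{\bH}{{\bar{H}}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ker}{\operatorname{Ker}}

\begin{document}

\title[Nef divisors in codimension one: a short proof]%
{A short proof of Moriwaki's theorem \\ on nef divisors in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki described the $\QQ$-divisors on $\bM_g$ that have non-negative degree
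on every complete curve whose general member has at most one node.
We give a short proof of this description.
All the positivity that we need, including Moriwaki's earlier slope inequality,
comes from Bogomolov's inequality for one explicit vector bundle on a surface.
The theorem then follows from a linear identity and a few explicit families.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

All varieties in this note are defined over an algebraically closed field $k$
of characteristic zero.

Let $g \geq 3$, and let $\bM_g^{[1]} \subset \bM_g$ be the open locus of stable
curves with no more than one node. A $\QQ$-divisor is called {\em nef over} an
open set $U$ when its degree is non-negative on each complete irreducible curve
that meets $U$. We write $\lambda, \delta_{irr}, \delta_1, \ldots, \delta_{[g/2]}$
for the Hodge class and the boundary classes of the moduli stack, and put
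\[
\mu = (8g+4)\lambda - g\delta_{irr} - \sum_{i=1}^{[g/2]} 4i(g-i)\delta_i .
\]
Sharpening the slope inequality of Cornalba--Harris \cite{CH} and Xiao \cite{Xi},
Moriwaki showed in \cite{Mo98} that $\mu$ and the boundary classes generate the
cone of divisors nef over $M_g$. In \cite{Mo02} he solved the same problem for
$\bM_g^{[1]}$. Our aim is a short proof of the latter result.

\begin{IntroTheorem}[{Moriwaki \cite[Theorem~5.1]{Mo02}; cf. \S\ref{sec:main}}]
\label{thm:A}
Let $D = a\mu + b_{irr}\delta_{irr} + \sum_{i=1}^{[g/2]} b_i\delta_i$ have
rational coefficients, and for $1 \leq i \leq [g/2]$ put
\[
B_0 = 4b_{irr}, \quad B_i = \frac{b_i}{i(2i+1)}, \quad
B_0^* = \frac{4b_{irr}}{g(2g-1)}, \quad B_i^* = \frac{b_i}{(g-i)(2(g-i)+1)} .
\]
Then $D$ is nef over $\bM_g^{[1]}$ exactly when $4i(g-i)a \geq b_i$ for
$1 \leq i \leq [g/2]$ and
\[
B_0 \geq B_1 \geq \cdots \geq B_{[g/2]}, \qquad
B^*_{[g/2]} \geq \cdots \geq B^*_1 \geq B^*_0 .
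\]
\end{IntroTheorem}

The proof in \cite{Mo02}, which is the only one known to us, starts from the main
theorems of \cite{Mo98}. These rest on a relative Bogomolov inequality over
smooth bases of arbitrary dimension. That inequality is then extended to normal
bases and used to prove the weak positivity of further divisors $\theta_L$ on
$\bM_{g,n}$. Finally the relative nef cones of $\bM_{g,1}$ and $\bM_{g,2}$ are
studied by means of five kinds of hyperelliptic fibrations.

We use no result of \cite{Mo98} or \cite{Mo02}, and we need neither weak
positivity, nor higher-dimensional bases, nor the divisors $\theta_L$.
Instead we prove directly a statement which appears in \cite{Mo02} as a
consequence of Theorem~\ref{thm:A}.

\begin{IntroTheorem}[cf. Lemma~\ref{lem:reduction} and Theorem~\ref{thm:slope}]
\label{thm:B}
The divisor $\mu$ is nef over $\bM_g^{[1]}$.
\end{IntroTheorem}

The point is that near any fiber, however many nodes it has, the Hodge bundle
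has a frame of forms with prescribed vanishing along the components. Dividing
out this vanishing leads to a vector bundle whose discriminant is the degree of
$\mu$. One computation covers smooth, irreducible nodal and reducible general
fibers.

Now a family in the boundary has two non-negative slope invariants: its own, and
that of its normalization. Eliminating the cotangent class at the node writes the
degree of $D$ in terms of these two invariants and the numbers of nodes, and the
coefficients are the inequalities of Theorem~\ref{thm:A}; see \eqref{eqn:key}.

Several ideas are borrowed. Applying Bogomolov's inequality to a modified kernel
of the evaluation map is the method of \cite{Mo96}, where the modification is
constructed for stable fibers with at most one separating node. Ran \cite{Ra}
enlarges the pulled-back Hodge bundle along the sides of separating nodes, for
enumerative purposes. The reduction to clutching maps and the use of
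hyperelliptic test curves follow \cite{Mo02}. In particular, the main family of
\S\ref{sec:test} is an explicit instance of \cite[Proposition~3.1]{Mo02}, modeled
on the construction in \cite[Appendix~A]{Mo98}. Among related work, we mention
the Hodge-theoretic approach to slope inequalities over $M_g$ in \cite{Ha} and
\cite{BHJ}, and the study in \cite{LZZ} of unmodified evaluation kernels for
forms with poles along sections.

\section{Notation and preliminaries}

We extend the indices to $0 \leq i \leq g$ by $b_0 = b_g = b_{irr}$ and
$b_{g-i} = b_i$. Likewise we put $m_0 = m_g = g$, and $m_i = 4i(g-i)$ for
$0 < i < g$.

\subsection{Basic families}
\label{subsec:basic}
Let $f : X \to B$ be a morphism from a smooth projective surface onto a smooth
projective curve, whose fibers are connected reduced nodal curves of arithmetic
genus $h \geq 1$. Put $\lambda_X = \deg f_*\omega_{X/B}$. A {\em basic family}
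$Y \to B$ of genus $g$ and {\em type} $s$, with its number $\psi$, is one of the
following. (This definition makes sense for every $g \geq 1$.)
\begin{itemize}
\item
$s = 0$. Here $h = g$, $Y = X$ and $\psi = 0$.
\item
$0 < s < g$. Here $h = s$, and $Y$ is obtained by attaching a fixed smooth pointed
curve of genus $g-s$ along a section $P$ of $f$. We put $\psi = -P^2$.
\item
$s = g$. Here $h = g-1$, and $Y$ is obtained by gluing two disjoint sections $P$
and $Q$ of $f$. We put $\psi = -P^2 - Q^2$.
\end{itemize}
We count only the nodes of the fibers of $X$, so the glued point is not counted.
Such a node $e$ is {\em separating} if it disconnects its fiber in $Y$. It then has
two {\em sides}, whose arithmetic genera $i_e$ and $j_e$ add up to $g$. Let $n_0$
be the number of non-separating nodes, and define
\begin{equation}
\label{eqn:mu}
\mu(Y) = (8g+4)\lambda_X - g n_0 - \sum_{e \text{ separating}} 4 i_e j_e + m_s\psi .
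\end{equation}
Note that $X$ itself is a basic family of genus $h$ and type $0$, so that
$\mu(X)$ is defined as well.

We call $Y$ {\em minimal} if $X$, with its given sections, is the minimal
resolution of a family of stable pointed curves. In that case, for $l \geq 1$,
let $n_l$ be the number of separating nodes whose side away from the glued point
has genus $l$. (For $s = 0$ take the side of smaller genus.) By stability every
separating node is counted, and if $s > 0$ only indices $l < s$ occur.
The standard formulas for $\lambda$ and the boundary classes on a one-parameter
family (\cite[Chapter~3]{HM}, \cite[Chapter~XIII]{ACG}) show that the pull-back
of $\mu$ under $B \to \bM_g$ has degree $\mu(Y)$, and that the pull-back of $D$
has degree
\begin{equation}
\label{eqn:degree}
D(Y) = a\,\mu(Y) + \sum_{l \geq 0} b_l n_l - b_s\psi .
\end{equation}

\begin{Lemma}
\label{lem:reduction}
$D$ is nef over $\bM_g^{[1]}$ if and only if $D(Y) \geq 0$ for all minimal basic
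families $Y$ of genus $g$.
\end{Lemma}

\begin{proof}
The general fiber of a basic family has at most one node, so the condition is
necessary. Conversely, let $\Gamma$ be a complete irreducible curve meeting
$\bM_g^{[1]}$. It is the image of a curve in $\bM_g$, $\bM_{g-1,2}$ or
$\bM_{s,1} \times \bM_{g-s,1}$ that meets the interior. A finite cover of this
curve carries the corresponding stable families, which we resolve minimally.
In the first two cases, a positive multiple of $(D \cdot \Gamma)$ is thus equal to
$D(Y)$ with $Y$ of type $0$ or $g$. In the last case the pull-back of $D$ is a sum
of classes coming from the two factors. Hence a positive multiple of
$(D \cdot \Gamma)$ is $D(Y) + D(Y')$, with $Y$ and $Y'$ of types $s$ and $g-s$.
\end{proof}

\subsection{Three classical facts}
Besides textbook material, we use the following.

\smallskip
(F1) {\em Bogomolov's inequality} (\cite{Bo}; for this form see
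\cite[Theorem~2.2.1]{Mo96}). If a vector bundle $F$ of rank $r$ on $X$ is
semistable on the geometric generic fiber of $f$, then
\[
\dis(F) = 2r c_2(F) - (r-1)c_1(F)^2 = c_1(F)^2 - 2r \ch_2(F) \geq 0 .
\]
We allow $F = 0$, for which this is trivial.

\smallskip
(F2) The dualizing sheaf of a connected nodal curve of positive genus without
disconnecting nodes is globally generated
(see, for instance, \cite[Proposition~2.1.3]{Mo96}).

\smallskip
(F3) Let $g \geq 2$, and let $\bH_g \subset \bM_g$ be the closure of the
hyperelliptic locus. Then $\mu$ has degree zero on every complete curve in $\bH_g$
all of whose members are of compact type. This is the identity of
\cite[Proposition~4.7]{CH} in the absence of non-separating nodes.

\section{Some hyperelliptic families}
\label{sec:test}

The following families will show that the inequalities of Theorem~\ref{thm:A}
among the $b_i$ are necessary.

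\begin{Proposition}
\label{prop:test}
Let $g \geq 3$ and $1 \leq s \leq g$. There is a minimal basic family $Y_s$ of
genus $g$ and type $s$ such that $\mu(Y_s) = \mu(X) = 0$, $n_{s-1} > 0$, and
$n_l = 0$ for $l \neq s-1$.
\end{Proposition}

\begin{proof}
For $s = 1$, take a general pencil of plane cubics, and let $P$ be the exceptional
curve over a base point. Then $\lambda_X = \psi = 1$ and $n_0 = 12$.
For $s = g$, take a hyperelliptic curve $C$ of genus $g-1$. Blow up $C \times C$ at
the $2g$ points where the diagonal meets the graph of the involution, and let $P$
and $Q$ be the strict transforms of these two curves. Then $\lambda_X = 0$,
$\psi = 8(g-1)$ and $n_{g-1} = 2g$. In both cases there are no other nodes, and
\eqref{eqn:mu} gives the assertion.

Let $1 < s < g$, and put $\phi(x) = 2s x^{2s-1} - (2s-1)x^{2s}$, so that
\[
\phi'(x) = 2s(2s-1)x^{2s-2}(1-x), \qquad \phi(0) = 0, \qquad \phi(1) = 1 .
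\]
Consider the pointed curves of genus $s$
\[
y^2 = (x-1)(\phi(x) - u), \qquad P = (1,0).
\]
Their branch points are $1$, $\infty$ and the $2s$ roots of $\phi - u$. These are
distinct unless $u \in \{0, 1, \infty\}$, where they behave as follows.
\begin{itemize}
\item
$u \to \infty$. In the coordinate $z = x/u^{1/(2s)}$ they tend to $0$, $\infty$
and the roots of $(2s-1)z^{2s} = -1$, which are all distinct.
\item
$u \to 0$. Exactly $2s-1$ of them tend to $x = 0$. In the coordinate
$z = x/u^{1/(2s-1)}$ these have distinct limits, the roots of $2s z^{2s-1} = 1$.
The other three tend to $1$, $2s/(2s-1)$ and $\infty$.
\item
$u \to 1$. Exactly three of them, including $1$, tend to $x = 1$. In the coordinate
$z = (x-1)/(1-u)^{1/2}$ these tend to $0$ and the roots of $s(2s-1)z^2 = 1$.
The other $2s-1$ remain distinct.
\end{itemize}
So the stable limit at $\infty$ is smooth. At $0$ and at $1$, the line breaks into
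two lines carrying $2s-1$ and $3$ branch points, with $x = 1$ among the three.
The stable limit is the admissible double cover of this configuration. It consists
of smooth curves of genera $s-1$ and $1$ meeting once, with $P$ on the latter.

Let $X \to B$ be the minimal resolution of a stable model over a finite cover of
the $u$-line. Form $Y_s$ by attaching a fixed double cover of $\PP^1$ of genus
$g-s$ at one of its ramification points. The numbers $n_l$ are as required.
The families $X$ and $Y_s$ lie in $\bH_s$ and $\bH_g$ and have fibers of compact
type, so $\mu(X) = \mu(Y_s) = 0$ by (F3).
\end{proof}

\section{The slope inequality for basic families}
\label{sec:slope}

We begin with a known lemma (\cite{PR}, \cite{Bu}) and recall its proof.

\begin{Lemma}
\label{lem:semistable}
Let $C$ be a smooth projective curve of genus $h \geq 1$ over an algebraically
closed field, and let $L$ be $\omega_C$ or $\omega_C(p+q)$. Then
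$M = \Ker(H^0(L) \otimes \OO_C \to L)$ is zero or semistable of slope $-2$.
\end{Lemma}

\begin{proof}
As $L$ is globally generated, $M$ has rank $\frac{1}{2}\deg L \leq h$ and degree
$-\deg L$. Let $N \subseteq M$ be a subbundle of rank $r \geq 1$. Then $H^0(N) = 0$.
Moreover $N^{\vee}$ is globally generated, hence generated by $r+1$ general
sections. Dualizing, we get an exact sequence
\[
0 \to N \to \OO_C^{\oplus (r+1)} \to \det N^{\vee} \to 0,
\]
so $h^0(\det N^{\vee}) \geq r+1$. If $\det N^{\vee}$ is special, Clifford's theorem
gives $\deg N^{\vee} \geq 2r$. If not, Riemann--Roch gives
$\deg N^{\vee} \geq r + h \geq 2r$.
\end{proof}

\begin{Theorem}
\label{thm:slope}
Every basic family $Y$ of genus $g \geq 1$, minimal or not, satisfies
$\mu(Y) \geq 0$.
\end{Theorem}

\begin{proof}
If $s = 0$ or $s = g$, put $S = Y$ and $t = 0$. Otherwise put $S = X$ and
$t = g-s$. Terms with a factor $t$ are to be omitted when $t = 0$. The surface $S$
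is integral, and $\pi : S \to B$ has fibers of genus $g-t$. Let
$\omega = \omega_{S/B}$ and $E = \pi_*\omega$. Then $\deg E = \lambda_X$, since
for $s = g$ the residue along $P$ identifies $E/f_*\omega_{X/B}$ with $\OO_B$.

For a separating node $e$, let $A_e$ and $A'_e$ be its sides in $S$, corresponding
to the sides of genera $i_e$ and $j_e$ in $Y$. They are Cartier divisors: $S$ is
smooth at $e$, and elsewhere each of them is locally empty or the whole fiber.
Since their sum is a fiber, we have
\begin{equation}
\label{eqn:sides}
\OO_S(A_e)|_{A'_e} \simeq \OO_{A'_e}(e), \qquad
\OO_S(A_e)|_{A_e} \simeq \OO_{A_e}(-e),
\end{equation}
and symmetrically for $A'_e$.

Let $C = \pi^{-1}(b)$ be a fiber with a separating node. Cutting $C$ at all its
separating nodes gives a tree of connected {\em pieces} $C_v$, whose genera $g_v$
add up to $g-t$. No piece has a disconnecting node. (For $s = g$, the glued point
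is not disconnecting, because the fibers of $X$ are connected.) Let $Z_v$ be the
sum, over the separating nodes of $C$, of the side not containing $C_v$. This is an
effective Cartier divisor, and its support is the union of the other pieces.

\begin{Claim}
\label{claim:frame}
Near $b$, the bundle $E$ has a frame $\{\eta_{v,\alpha}\}_{v,\ 1 \leq \alpha \leq g_v}$
such that each $\eta_{v,\alpha}$ is a section of $L_v = \omega(-Z_v)$, and such
that at each point of $C$ some $\eta_{v,\alpha}$ generates $L_v$.
\end{Claim}

For $w \neq v$, let $p_w \in C_w$ be the separating node leading towards $C_v$.
By adjunction and \eqref{eqn:sides},
\[
L_v|_{C_v} \simeq \omega_{C_v}, \qquad L_v|_{C_w} \simeq \omega_{C_w}(2p_w).
\]
By Riemann--Roch, $h^0(\omega_{C_w}(2p_w)) = g_w + 1$ and
$h^0(\omega_{C_w}(p_w)) = g_w$. Thus evaluation of $H^0(L_v|_{C_w})$ at $p_w$ is
surjective, with kernel of dimension $g_w$. Adding the pieces one at a time, moving
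away from $C_v$, we see that $H^0(L_v|_C) \to H^0(\omega_{C_v})$ is surjective and
that $h^0(L_v|_C) = g-t$. This is also the value of $h^0$ on the other fibers, where
$L_v = \omega$. By Grauert's theorem, a basis of $H^0(\omega_{C_v})$ therefore lifts
to sections $\eta_{v,\alpha}$ of $L_v$ over a neighborhood of $b$. As sections of
$\omega$, they are independent on $C_v$ and vanish on the other pieces. So, as $v$
varies, they form a basis of $H^0(\omega_C)$, and hence a frame of $E$ near $b$.

If $g_v > 0$, the $\eta_{v,\alpha}$ generate $L_v$ along $C_v$ by (F2).
If $g_w = 0$, let $C_v$ be a piece of positive genus nearest to $C_w$. The pieces
after $C_v$ on the path to $C_w$ are smooth rational curves, on which $L_v$ is
trivial. Some $\eta_{v,\alpha}$ generates $L_v$ at the node where this path leaves
$C_v$. It then generates $L_v$ along all these rational curves, including $C_w$.
This proves the claim.

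\medskip
Define a vector bundle $G \supseteq \pi^*E$ on $S$ by
\[
G = \bigoplus_{v,\alpha} \OO_S(Z_v)\,\pi^*\eta_{v,\alpha}
\]
near each fiber with a separating node, and $G = \pi^*E$ away from these fibers.
By Claim~\ref{claim:frame} and (F2), the evaluation map extends to a
{\em surjection} $G \to \omega$. We now pull everything back to $X$, keeping the
notation, and consider the vector bundle of rank $g-1$
\[
F = \Ker(G \to \omega) \oplus T^{\oplus t}, \qquad
T = \OO_X\Bigl(-2P + \sum_{C_v \cap P \neq \emptyset} Z_v\Bigr).
\]
Here and below, $v$ runs over the pieces of all fibers with a separating node.
On the geometric generic fiber of $f$, the line bundle $T$ has degree $-2$, so $F$
is semistable there by Lemma~\ref{lem:semistable}. In view of (F1), the next claim
finishes the proof.

\begin{Claim}
$\dis(F) = \mu(Y)$.
\end{Claim}

By \eqref{eqn:sides}, a side of $e$ has degrees $1$ and $-1$ on the two components
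through $e$, and degree $0$ on all other components of fibers. No other node
separates these two components. Hence sides of distinct nodes are orthogonal, while
\[
A_e^2 = (A'_e)^2 = -1, \qquad A_e \cdot A'_e = 1 .
\]
In particular, $-Z_v^2$ is the number of separating nodes in the fiber containing
$C_v$. Also $P \cdot Z_v = 0$ if $C_v$ meets $P$. Let $n$ be the total number of
separating nodes. Since
$G/f^*E \simeq \bigoplus_v (\OO_X(Z_v)/\OO_X)^{\oplus g_v}$, additivity of the Chern
character gives
\[
c_1(F) = f^*c_1(E) - K + V, \qquad -2\ch_2(F) = \omega^2 + gn + 4t\psi,
\]
where $K = \omega + 2tP$ and
\[
V = \sum_v g_v Z_v + t\sum_{C_v \cap P \neq \emptyset} Z_v
  = \sum_e (j_e A_e + i_e A'_e).
\]
The class $K$ has degree $2i_e - 1$ on $A_e$, degree $2j_e - 1$ on $A'_e$, and
degree $2g-2$ on a fiber. Using also adjunction for $P$, we get
\[
K^2 = \omega^2 + 4t(1-t)\psi, \quad
K \cdot V = \sum_e (4i_ej_e - g), \quad
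V^2 = \sum_e (4i_ej_e - g^2).
\]
Therefore
\begin{align*}
\dis(F) &= K^2 - 2K \cdot V + V^2 - 4(g-1)\lambda_X + (g-1)(\omega^2 + gn + 4t\psi) \\
&= g(\omega^2 + n) - 4(g-1)\lambda_X - \sum_e 4i_ej_e + 4t(g-t)\psi .
\end{align*}
Noether's formula says that $\omega_{X/B}^2 + n = 12\lambda_X - n_0$.
If $s < g$, then $\omega = \omega_{X/B}$ and $4t(g-t)\psi = m_s\psi$.
If $s = g$, then $t = 0$ and $\omega = \omega_{X/B}(P+Q)$, so that
$g\omega^2 = g\omega_{X/B}^2 + m_g\psi$. In either case we obtain \eqref{eqn:mu}.
\end{proof}

\section{The proof of Theorem~\ref{thm:A}}
\label{sec:main}

Let $g \geq 3$. We introduce the weights
\[
w_0 = 1, \qquad w_l = 4l(2l+1) \quad (0 < l < g), \qquad w_g = g(2g-1),
\]
and put $\beta_l = b_l/w_l$ for $0 \leq l \leq g$. Then $B_i = 4\beta_i$ and
$B_i^* = 4\beta_{g-i}$. The conditions of Theorem~\ref{thm:A} are equivalent to
\begin{equation}
\label{eqn:chain}
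a \geq b_s/m_s \quad (0 < s < g), \qquad
\beta_0 \geq \beta_1 \geq \cdots \geq \beta_g,
\end{equation}
and they imply
\begin{equation}
\label{eqn:signs}
a \geq b_g/m_g \geq 0, \qquad b_l \geq 0 \quad (0 \leq l \leq g).
\end{equation}
Indeed, \eqref{eqn:chain} contains the conditions of the theorem. Conversely,
$B_0 \geq B_1$ and $B_1^* \geq B_0^*$ read $12b_0 \geq b_1 \geq 4(g-1)b_0/g$.
This forces $b_0 \geq 0$. Then $B_i^* \geq B_0^* \geq 0$ and
$a \geq b_1/m_1 \geq b_0/g$, which gives \eqref{eqn:signs}. The only inequality of
\eqref{eqn:chain} not listed in the theorem is $\beta_r \geq \beta_{r+1}$ for
$g = 2r+1$, and it holds because $b_r = b_{r+1} \geq 0$.

\medskip
Let $Y$ be a minimal basic family of genus $g$ and type $s \geq 1$, and put
\[
\nu = (8h+4)\lambda_X - hn_0 - \sum_{l=1}^{s-1} 4l(h-l)n_l .
\]
If $s < g$ or $n_0 = 0$, then $\nu = \mu(X)$. If $s = g$, a node counted in $n_0$
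may disconnect its fiber in $X$, with $P$ and $Q$ on opposite sides. By stability
these sides have positive genera $i$ and $h-i$, so the node has weight
$4i(h-i) \geq h$ in $\mu(X)$. Thus $\nu \geq \mu(X)$ in all cases, and
Theorem~\ref{thm:slope} gives
\begin{equation}
\label{eqn:positive}
\mu(Y) \geq 0, \qquad \nu \geq 0 .
\end{equation}
Comparing the coefficients of $\lambda_X$ and of each $n_l$, we find
\[
(2h+1)\bigl(\mu(Y) - m_s\psi\bigr) = (2g+1)\nu - (g-h)\sum_{l=0}^{s-1} w_l n_l .
\]
Moreover $(2h+1)m_s = (g-h)w_s$, both for $s = h < g$ and for $s = g = h+1$.
Solving for $\psi$ and substituting in \eqref{eqn:degree}, we arrive at
\begin{equation}
\label{eqn:key}
D(Y) = \Bigl(a - \frac{b_s}{m_s}\Bigr)\mu(Y) + \frac{2g+1}{g-h}\,\beta_s\,\nu
+ \sum_{l=0}^{s-1} (\beta_l - \beta_s)\,w_l n_l .
\end{equation}

\medskip
Assume \eqref{eqn:chain}, and hence \eqref{eqn:signs}. If $Y$ has type $s \geq 1$,
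every term of \eqref{eqn:key} is non-negative by \eqref{eqn:positive}. If $Y$ has
type $0$, every term of \eqref{eqn:degree} is non-negative by
Theorem~\ref{thm:slope}. So $D$ is nef over $\bM_g^{[1]}$ by
Lemma~\ref{lem:reduction}.

Conversely, assume that $D$ is nef over $\bM_g^{[1]}$. For the family $Y_s$ of
Proposition~\ref{prop:test} we have $\mu(Y_s) = \nu = 0$, and \eqref{eqn:key}
becomes
\[
0 \leq D(Y_s) = (\beta_{s-1} - \beta_s)\,w_{s-1}n_{s-1} \qquad (1 \leq s \leq g).
\]
Hence $\beta_0 \geq \cdots \geq \beta_g$. Next let $2 \leq s < g$. Take a smooth
curve $C$ of genus $s$, and form a basic family $Y$ of type $s$ from
$X = C \times C$ with $P$ the diagonal. Here $\lambda_X$ and all the $n_l$ vanish,
and $\psi = 2s-2$. By \eqref{eqn:mu} and \eqref{eqn:degree},
\[
0 \leq D(Y) = (2s-2)(am_s - b_s).
\]
So $a \geq b_s/m_s$ for $2 \leq s < g$. The inequality for $s = 1$ is the same as
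the one for $s = g-1 \geq 2$. This proves \eqref{eqn:chain}, and with it
Theorem~\ref{thm:A}.
\qed

\end{document}
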